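\documentclass[final,5p,times,twocolumn]{elsarticle}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}

\title{Tighter charge constraints on M87* from light twisted by the quantum vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a charged black hole is a $q$-plate in the literal sense. Parallel transport preserves the helicity of light, but the Coulomb field makes the vacuum birefringent, and for M87* the effect is large at millimeter wavelengths. We derive the polarization transfer along Kerr-Newman null geodesics, with no expansion in the spin or in the strength of gravity, and bound from below the orbital angular momentum it generates. For a circularly polarized ring of finite width seen face-on, the twisted-light test that recently gave $\mathcal{Q}/M \lesssim 0.39$ then gives $\mathcal{Q}/M < 0.04$ at every spin. Since the light of M87* is in fact mainly linearly polarized, we also obtain an independent constraint from its measured spiral polarization pattern and the limit on its circular polarization. For a nonrotating black hole and a family of ring profiles, this is $\mathcal{Q}/M \lesssim 0.12$. Both constraints assume propagation in vacuum, and both also hold for a purely magnetic charge.
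\end{abstract}

\begin{keyword}
supermassive black holes \sep twisted light \sep vacuum birefringence \sep polarimetry
\end{keyword}

\end{frontmatter}

General relativity describes an isolated black hole in equilibrium by its mass, its spin and its charge. The Event Horizon Telescope (EHT) has made it possible to confront this description with light emitted a few gravitational radii from the horizon. Its observations of M87* revealed a bright ring \cite{L1,L6} and, later, a spiral pattern of linear polarization around it \cite{L8}.

The size of the ring limits the charge-to-mass ratio. For the Reissner-Nordstr\"om geometry, Refs.\ \cite{Kocherlakota,Tsukamoto} find $\mathcal{Q}/M \lesssim 0.90$ and $0.96$, respectively, and a recent Bayesian fit in ModMax electrodynamics reports $\mathcal{Q}/M<0.391$ \cite{Xamidov}. A different route uses the orbital angular momentum (OAM) of the radiation \cite{Tamburini2011,Tamburini2020}. Building on Ref.\ \cite{Tamburini2021}, Feleppa, Tamburini and Lambiase \cite{FTL} treated the black hole as a $q$-plate, a device that turns spin angular momentum (SAM) into OAM. They identified the average OAM with the gravitational Faraday angle, taken in the weak field and to linear order in the spin, and obtained $\mathcal{Q}/M \lesssim 0.39$. To our knowledge, this is the tightest published value for M87* based on light propagation alone. Arguments involving the dynamics of the surrounding plasma give limits that are many orders of magnitude smaller \cite{Cardoso,Zajacek}. Like the works above, we leave the plasma aside and ask what propagation by itself can exclude.

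In this work, we replace the $q$-plate analogy with a calculation. The conversion turns out to be produced by the vacuum birefringence of quantum electrodynamics (QED) \cite{HE,BB}. It is far more sensitive to the charge than the geometry is, and it improves the constraint of Ref.\ \cite{FTL} by a factor of ten. It also leaves a trace in polarimetric data that already exist.

The ingredients have a long history. Birefringent light cones of charged black holes were found in Ref.\ \cite{Daniels}, and the associated double shadows are studied in Ref.\ \cite{dePaula}. Polarization transfer through the magnetized vacuum has been worked out for neutron stars \cite{Heyl} and for X-rays from accretion disks \cite{Caiazzo}. Axially symmetric fields are known to act as $q$-plates in a plasma \cite{Qu} and, for intense lasers, in the QED vacuum \cite{laser}. Helicity reversal through photon-graviton mixing was proposed as a sign of black hole charge in Ref.\ \cite{Crispino}. Our contribution is the conversion at finite retardance in the Kerr-Newman field, the estimates that control it at all spins, and the resulting constraints.

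Section 1 collects the optics of a $q$-plate with arbitrary retardance and a twisting axis. Section 2 shows that the Kerr-Newman exterior is such a plate and bounds its parameters. The two constraints on M87* are derived in Sec.\ 3, and their scope is discussed in Sec.\ 4. We use Gaussian units with $G=c=1$.

\section{SAM-to-OAM conversion at arbitrary retardance}

Consider a paraxial beam with time dependence $e^{-i\omega t}$. Let $(b,\varphi)$ be polar coordinates in the transverse plane, and $\mathbf{e}_\pm=(\hat{\mathbf{x}}\pm i\hat{\mathbf{y}})/\sqrt2$ the helicity vectors. Angles increase counterclockwise as seen by the observer. The average OAM per photon, $\langle m\rangle$, is the expectation value of $-i\partial_\varphi$.

A plate with $q=1$ is a retarder whose axis turns once around the beam \cite{Marrucci,Karimi}. It is convenient to expand the field as $A_+\boldsymbol{\epsilon}_++A_-\boldsymbol{\epsilon}_-$, where $\boldsymbol{\epsilon}_\pm=e^{\mp i\varphi}\mathbf{e}_\pm$ are built on the radial and azimuthal unit vectors. In a thin layer of retardance $d\delta$, whose fast axis makes an angle $\gamma/2$ with the radial direction, the Jones calculus gives
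\begin{equation}\label{jones}
\frac{dA_\pm}{d\delta}=-\frac{i}{2}\,e^{\mp i\gamma}A_\mp .
\end{equation}
We allow $\gamma$ to vary with depth. Suppose that a stack of layers, independent of $\varphi$, maps $(A_+,A_-)=(1,0)$ to $(T,C)$. Then $|T|^2+|C|^2=1$, and a circularly polarized beam transforms as
\begin{equation}
\mathcal{E}\,\mathbf{e}_+\;\longrightarrow\;\mathcal{E}\left(T\,\mathbf{e}_++C\,e^{2i\varphi}\,\mathbf{e}_-\right).
\end{equation}
Each photon that reverses its helicity gains two units of OAM. The average OAM therefore changes by
\begin{equation}\label{dm}
\Delta\langle m\rangle=2\,\langle |C|^2\rangle ,
\end{equation}
where the average on the right is weighted by flux. The sign is reversed for the opposite helicity.

For constant $\gamma$ and total retardance $\delta$, one has $|C|=|\sin(\delta/2)|$. For a twisting axis we will need two inequalities. Let $\gamma$ stay in an interval of length $\gamma_*<\pi$, with total variation at most $2\gamma_*$. Then
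\begin{align}
|C|&\ge \frac{\delta}{2}\cos\frac{\gamma_*}{2}-\frac{\delta^3}{48}, \label{small}\\
|C|&\ge \left|\sin\frac{\delta}{2}\right|-\gamma_* . \label{large}
\end{align}
To obtain the first, note that Eq.\ \eqref{jones} implies $|A_-|\le\delta'/2$ at depth $\delta'$, and hence $|A_+-1|\le\delta'^2/8$. We insert this in $C=-\frac{i}{2}\int e^{i\gamma}A_+\,d\delta'$ and use $|\int e^{i\gamma}d\delta'|\ge\delta\cos(\gamma_*/2)$. For the second, set $B_\pm=e^{\pm i\gamma/2}A_\pm$, so that
\begin{equation}
dB_\pm=-\frac{i}{2}B_\mp\,d\delta\pm\frac{i}{2}B_\pm\,d\gamma .
\end{equation}
The evolution is unitary with or without the last term. By Duhamel's formula, dropping that term changes the propagator by at most $\frac12\int|d\gamma|\le\gamma_*$ in norm, which proves Eq.\ \eqref{large}.

The same plate acts on linearly polarized light. The Stokes parameters referred to the radial direction are $S_1+iS_2=2A_+^*A_-$ and $S_3=|A_+|^2-|A_-|^2$. Equation \eqref{jones} gives
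\begin{equation}\label{dS3}
\frac{dS_3}{d\delta}=\operatorname{Im}\left[e^{-i\gamma}(S_1+iS_2)\right].
\end{equation}
For $\gamma=0$, the parameter $S_1$ is unchanged and
\begin{equation}\label{rot}
S_2+iS_3\;\longrightarrow\; e^{i\delta}\,(S_2+iS_3).
\end{equation}
Being linear, these relations also hold for incoherent and partially polarized light. A spiral pattern has $S_2$ of one sign around the beam, so the plate gives it a \emph{net} circular polarization. As total angular momentum is conserved, this net SAM is balanced by an opposite change in OAM.

\section{The Kerr-Newman black hole as a $q$-plate}

We write the Kerr-Newman line element as
\begin{multline}\label{KN}
ds^2=-\frac{\Delta}{\rho^2}\left(dt-a\sin^2\vartheta\,d\varphi\right)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\vartheta^2\\
+\frac{\sin^2\vartheta}{\rho^2}\left[(r^2+a^2)\,d\varphi-a\,dt\right]^2,
\end{multline}
with $\rho^2=r^2+a^2\cos^2\vartheta$, $\Delta=r^2-2Mr+a^2+\mathcal{Q}^2$ and $a^2+\mathcal{Q}^2\le M^2$. The four squares define Carter's orthonormal frame, in which the electromagnetic field is
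\begin{equation}\label{field}
\mathbf{E}+i\mathbf{B}=\frac{\mathcal{Q}}{(r-ia\cos\vartheta)^2}\,\hat{\mathbf{r}} .
\end{equation}

Let us first see what gravity does by itself. Parallel transport rotates the polarization by the Faraday angle $\xi$ \cite{Ishihara,Guo}, and
\begin{equation}
\begin{bmatrix}\cos\xi&-\sin\xi\\ \sin\xi&\cos\xi\end{bmatrix}
\begin{bmatrix}1\\ i\end{bmatrix}=e^{-i\xi}\begin{bmatrix}1\\ i\end{bmatrix}.
\end{equation}
The corresponding equation in Refs.\ \cite{Tamburini2021,FTL} has the opposite helicity on the right-hand side, and this is what suggests identifying $\xi$ with $\langle m\rangle$. The helicity is in fact preserved. Moreover, for an observer on the axis $\xi$ does not depend on $\varphi$, so the phase $e^{-i\xi}$ carries no OAM. A true conversion requires birefringence.

The field \eqref{field} supplies it. For light traveling along a unit vector $\mathbf{n}$ in a local orthonormal frame, define
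\begin{equation}
\mathbf{G}=\mathbf{E}_\perp+\mathbf{n}\times\mathbf{B},
\end{equation}
where $\perp$ denotes projection orthogonal to $\mathbf{n}$. According to the Euler-Heisenberg theory, the modes polarized along and across $\mathbf{G}$ have refractive indices \cite{HE,BB}
\begin{equation}\label{index}
1+\frac{4\alpha}{90\pi}\frac{|\mathbf{G}|^2}{B_c^2}
\quad\text{and}\quad
1+\frac{7\alpha}{90\pi}\frac{|\mathbf{G}|^2}{B_c^2},
\end{equation}
respectively. Here $\alpha$ is the fine-structure constant and $B_c=4.414\times10^{13}$ G. The result holds for slowly varying fields well below $B_c$ and photon energies well below the electron mass. Outside the horizon of M87*, the field is below $10^{-4}B_c$ even at extremality. The indices then differ from unity by less than about $10^{-12}$, and both modes can be propagated along the same null geodesic.

We normalize the tangent $k^\mu=dx^\mu/d\lambda$ of this geodesic by $k_t=-1$, and let $\omega$ be the frequency at infinity. In Carter's frame the frequency is $\omega k^{\hat0}$ and the path element is $k^{\hat0}d\lambda$. If $\sigma$ is the angle between $\mathbf{n}$ and $\hat{\mathbf{r}}$, then $k^{\hat0}\sin\sigma=\sqrt{K}/\rho$, where
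\begin{equation}
K=k_\vartheta^2+\left(k_\varphi/\sin\vartheta-a\sin\vartheta\right)^2
\end{equation}
is Carter's constant \cite{Carter}.

Now take any two-form whose components in this frame are $\mathbf{E}+i\mathbf{B}=\Phi\,\hat{\mathbf{r}}$. Denoting by $\mathbf{e}$ the unit vector along $\hat{\mathbf{r}}_\perp$, we have
\begin{equation}\label{G}
\mathbf{G}=\sin\sigma\left(\operatorname{Re}\Phi\;\mathbf{e}+\operatorname{Im}\Phi\;\mathbf{n}\times\mathbf{e}\right).
\end{equation}
Thus $\mathbf{G}$ has length $|\Phi|\sin\sigma$ and makes an angle $\arg\Phi$ with $\mathbf{e}$. Applied to the field \eqref{field}, the statement about the length gives the retardance,
\begin{equation}\label{delta}
\frac{d\delta}{d\lambda}=\frac{\kappa\,\mathcal{Q}^2K}{\rho^6},
\qquad
\kappa\coloneqq\frac{\alpha\,\omega}{30\pi B_c^2}.
\end{equation}
The statement about the angle places the fast axis at $2\zeta$ from $\mathbf{e}$, with $\zeta\coloneqq\arctan(a\cos\vartheta/r)$.

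This axis must be compared with a parallel-transported direction. The Kerr-Newman metric admits a two-form $h_{\mu\nu}$ with $\Phi=r-ia\cos\vartheta$ that obeys
\begin{equation}
\nabla_\rho h_{\mu\nu}=g_{\rho\mu}X_\nu-g_{\rho\nu}X_\mu ,
\end{equation}
where $X$ is proportional to $\partial_t$ \cite{Frolov}. The derivative of $h_{\mu\nu}k^\nu$ along the ray is therefore proportional to $k_\mu$. In other words, the vector $\mathbf{G}$ built from $h_{\mu\nu}$ defines a parallel-transported polarization, which is the content of the Walker-Penrose theorem \cite{WP}. By Eq.\ \eqref{G}, it lies at an angle $-\zeta$ from $\mathbf{e}$, so the fast axis lies at $3\zeta$ from it.

Let $A_\pm$ be the helicity amplitudes referred to this parallel direction. They obey Eq.\ \eqref{jones} with
\begin{equation}\label{gamma}
\gamma=6\arctan\left(\frac{a\cos\vartheta}{r}\right).
\end{equation}
Combining this with Eq.\ \eqref{delta}, we arrive at
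\begin{equation}\label{main}
\frac{dA_\pm}{d\lambda}=-\frac{i}{2}\,\frac{\kappa\,\mathcal{Q}^2K}{(r\pm ia\cos\vartheta)^6}\,A_\mp .
\end{equation}

Three features of this equation should be noted.
\begin{enumerate}[(i)]
\item It holds on every null geodesic, with no expansion in $a$, $\mathcal{Q}$ or $M/r$. Gravitational Faraday rotation is included through the choice of basis.
\item For a distant observer on the axis, $K=b^2$, with $b$ the impact parameter. At the observer $\zeta\to0$ and $\mathbf{e}$ is the radial direction of the image. The basis is then exactly that of Sec.\ 1, and the black hole is a plate with $q=1$. For $a=0$ this is true for any observer, and $\gamma=0$.
\item We have omitted the coupling of photons to curvature, which competes with Eq.\ \eqref{index} only for $\mathcal{Q}/M\sim10^{-21}$ \cite{Daniels}. We have also omitted mixing with gravitons \cite{Gerlach,Crispino}, which affects the photon amplitudes at order $\mathcal{Q}^2/b^2$.
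\end{enumerate}

It remains to bound $\delta$ and $\gamma$. We place the observer at $\vartheta=0$, allowing either sign of $a$, and follow a ray with $b>|a|$ backward to its first crossing of the equatorial plane, where we take it to be emitted. In terms of $d\tau=|d\lambda|/\rho^2$, the geodesic equations are \cite{Carter}
\begin{equation}\label{geo}
\dot r^2=(r^2+a^2)^2-b^2\Delta,\qquad \dot\vartheta^2=b^2-a^2\sin^2\vartheta .
\end{equation}
Introducing $w=b/\sqrt{r^2+a^2}$ and $f=\Delta/(r^2+a^2)$, we can rewrite the first of these as
\begin{equation}\label{w}
\dot w^2=(b^2-a^2w^2)(1-fw^2).
\end{equation}
The function $\sin\vartheta$ obeys the same equation with $f=1$, and both functions start from zero. Outside the horizon $0<f<1$. Furthermore, $df/dr$ has the sign of $Mr^2-\mathcal{Q}^2r-Ma^2$, which is non-negative for $r\ge M$.

It follows that $y=w\sqrt f$ satisfies $y\le w$ and $dy/dw\le1$. A radial turning point, where $y=1$, can thus be reached only after a time
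\begin{equation}
\tau\ge\int_0^1\frac{dy}{\sqrt{(b^2-a^2y^2)(1-y^2)}} .
\end{equation}
The right-hand side is the time at which $\vartheta=\pi/2$, so $r$ is monotonic along our ray. Since $f<1$, Eq.\ \eqref{w} now gives $w\ge\sin\vartheta$, and hence $\rho\le b/\sin\vartheta$. Using also $d\tau\ge d\vartheta/b$ in Eq.\ \eqref{delta}, we find
\begin{equation}\label{dmin}
\delta\ge\frac{\kappa\mathcal{Q}^2}{b^3}\int_0^{\pi/2}\sin^4\vartheta\,d\vartheta=\frac{3\pi}{16}\frac{\kappa\mathcal{Q}^2}{b^3}
\end{equation}
for every spin and charge. Equality is approached for $b\gg M$. In that limit, and for small $\delta$, Eq.\ \eqref{dm} becomes
\begin{equation}
\Delta\langle m\rangle\simeq\frac{9\pi^2}{512}\,\kappa^2\mathcal{Q}^4\,\langle b^{-6}\rangle ,
\end{equation}
which takes the place of the weak-field formula of Ref.\ \cite{FTL}.

To bound the twist of the axis, we restrict to $b\ge5M$. Dropping the term $b^2\Delta$ in Eq.\ \eqref{geo} and integrating gives
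\begin{equation}
\arctan\frac{|a|}{r}\le\frac{|a|\,\vartheta}{\sqrt{b^2-a^2}}\le\frac{\pi}{2\sqrt{24}} .
\end{equation}
In this range $\tan x\le1.036\,x$. As $\sqrt{b^2-a^2}\ge\sqrt{24}\,b/5$, we obtain $b/r\le1.06\,\vartheta$, and in particular $r>0.6\,b$. Since $\vartheta\cos\vartheta<0.562$, Eq.\ \eqref{gamma} yields
\begin{equation}\label{gmax}
|\gamma|\le\frac{6|a|}{b}\times1.06\times0.562<0.72 .
\end{equation}

Finally, $\gamma$ has the sign of $a$, vanishes at both ends of the ray, and has a single extremum in between. Indeed, by Eq.\ \eqref{geo}, $\cos\vartheta/r$ is stationary where
\begin{equation}
\frac{(r^2+a^2)^2-b^2\Delta}{r^2}=(b^2-a^2\sin^2\vartheta)\tan^2\vartheta .
\end{equation}
The right-hand side increases with $\vartheta$ because $b^2>2a^2$. The $r$-derivative of the left-hand side is
\begin{equation}
\frac{2(r^3-Mb^2)}{r^2}+\frac{2\left[b^2(a^2+\mathcal{Q}^2)-a^4\right]}{r^3},
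\end{equation}
which is positive because $r^3>0.216\,b^3>Mb^2$. The left-hand side therefore decreases with $\vartheta$, and the solution is unique. We conclude that Eqs.\ \eqref{small} and \eqref{large} hold with $\gamma_*=0.72$ for all $b\ge5M$ and all spins.

\section{Charge constraints from the OAM and polarization of M87*}

We adopt $M=6.5\times10^9M_\odot$, for which the radius of the observed ring is $5.5M$ \cite{L6}, and a frequency of 228 GHz. The field corresponding to $\mathcal{Q}=M$ at $r=M$ is $B_M=3.62\times10^9$ G, and $\omega M=4.59\times10^{16}$. Hence
\begin{equation}
\frac{\kappa}{M}=\frac{\alpha}{30\pi}\left(\frac{B_M}{B_c}\right)^2\omega M\simeq2.39\times10^4 ,
\end{equation}
and Eq.\ \eqref{dmin} reads
\begin{equation}\label{num}
\delta\ge1.4\times10^4\left(\frac{\mathcal{Q}}{M}\right)^2\left(\frac{M}{b}\right)^3 .
\end{equation}
The small difference between the refractive indices is more than compensated by the number of wavelengths along the path. At $\mathcal{Q}/M=0.39$, the retardance on the ring exceeds $4\pi$.

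We begin with the test of Ref.\ \cite{FTL}. There the light is taken to be circularly polarized, and the charge may change $\langle m\rangle$ by no more than its 3\% uncertainty. With the value $\langle m\rangle=0.0683$ \cite{Tamburini2020,Tamburini2021}, this means
\begin{equation}\label{test}
|\Delta\langle m\rangle|\le2.1\times10^{-3}.
\end{equation}
A single fiducial radius is not enough here, since a full-wave plate converts nothing, and we must give the ring a width. We view it face-on, as an approximation to the inclination of $17^\circ$. Let $\delta_*$ be the retardance at $b=5M$. We assume that half of the flux arrives at $b\ge5M$, with its retardance spread evenly over $[\delta_*/3,\delta_*]$. For $\delta\propto b^{-3}$, this is the annulus $5M\le b\le7.2M$. The other half of the flux may be distributed in any way, because it can only increase the right-hand side of Eq.\ \eqref{dm}. Therefore,
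\begin{equation}
|\Delta\langle m\rangle|\ge\overline{|C|^2},
\end{equation}
where the bar denotes the mean over the annulus. There are three cases.
\begin{enumerate}[(i)]
\item If $\delta_*\ge3\pi$, whole periods of $|\sin(\delta/2)|$ fill at least half of the interval. By Eq.\ \eqref{large} and $\cos x\ge1-x^2/2$, the mean of $|C|^2$ over a period is at least
\begin{equation*}
\frac{2}{\pi}\int_0^{\sqrt{0.56}}\left(0.28-\frac{x^2}{2}\right)^2dx>0.019 .
\end{equation*}
Thus $\overline{|C|^2}>9\times10^{-3}$, which violates Eq.\ \eqref{test}.
\item If $1\le\delta_*\le3\pi$, consider the subinterval $[\delta_*/3,4\delta_*/9]$. It carries one sixth of the weight and lies within $[1/3,4\pi/3]$. Equation \eqref{small} gives $|C|\ge0.467\,\delta-\delta^3/48$, a concave function that exceeds $0.15$ at both $1/3$ and $4\pi/3$. Thus $\overline{|C|^2}>3.7\times10^{-3}$, which again violates Eq.\ \eqref{test}.
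\item If $\delta_*\le1$, the same inequality gives $|C|\ge0.446\,\delta$. Since $\overline{\delta^2}=13\delta_*^2/27$, we have $\overline{|C|^2}\ge0.095\,\delta_*^2$, and Eq.\ \eqref{test} requires $\delta_*<0.15$.
\end{enumerate}
On the other hand, $\delta_*\ge112\,(\mathcal{Q}/M)^2$ by Eq.\ \eqref{num}. Taking $\mathcal{Q}$ non-negative, we obtain
\begin{equation}\label{bound1}
\frac{\mathcal{Q}}{M}<0.04\qquad\text{for every spin.}
\end{equation}

We now turn to a constraint that assumes neither circularly polarized emission nor a measured value of $\langle m\rangle$. The EHT quantifies the spiral pattern by the coefficient $\beta_2$ of Ref.\ \cite{Palumbo}. In our notation, $\beta_2$ is the integral of $S_1+iS_2$ over the image, divided by the total flux. The net circular polarization $v$ is the same functional of $S_3$. The ranges adopted in Table 2 of Ref.\ \cite{L8}, with the limit on $v$ based on ALMA data \cite{Goddi}, are
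\begin{equation}\label{data}
\begin{gathered}
0.04\le|\beta_2|\le0.07,\qquad |v|\le0.008,\\
-163^\circ\le\arg\beta_2\le-129^\circ .
\end{gathered}
\end{equation}
Taking the least favorable end of each range gives
\begin{equation}\label{ratio}
\frac{|v|}{|\operatorname{Im}\beta_2|}\le\frac{0.008}{0.04\sin17^\circ}<\tan0.601 .
\end{equation}
We do not correct for the finite beam, which reduces the contribution of each annulus to $\beta_2$ and leaves $v$ unchanged.

Let the black hole be nonrotating, as in the Reissner-Nordstr\"om shadow constraints, and let the light be emitted without circular polarization. For any emission geometry and viewing angle, Eq.\ \eqref{rot} gives
\begin{equation}\label{Z}
\operatorname{Im}\beta_2+iv=\int_0^\infty e^{i\delta}\,U(\delta)\,d\delta .
\end{equation}
Here $U(\delta)\,d\delta$ is the emitted $S_2$ flux that undergoes retardance $\delta$, divided by the total flux. This is the analog of Burn's formula for Faraday depolarization \cite{Burn}.

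We model $U$ by a gamma distribution with mean $\bar\delta$, shape parameter $1\le p\le1.6$, and integral $U_0$ of arbitrary size and sign:
\begin{equation}\label{U}
U(\delta)\propto\delta^{\,p-1}e^{-p\delta/\bar\delta}.
\end{equation}
Define $\bar b=\langle b^{-3}\rangle^{-1/3}$, with the same weight. For $\delta\propto b^{-3}$ and uniform emitted polarization, Eq.\ \eqref{U} corresponds to the brightness profile $b^{-3p-2}\exp[-p(\bar b/b)^3]$. This is a ring with a sharp inner edge and a power-law tail. Its full width at half maximum is $0.28$--$0.33$ of its diameter, compatible with the observed limit of $0.5$ \cite{L6}. It peaks at $0.84$--$0.89$ times $\bar b$, so that a peak at $5.5M$ corresponds to $\bar b\lesssim6.5M$.

The integral in Eq.\ \eqref{Z} equals $U_0(1-i\bar\delta/p)^{-p}$. The unknown $U_0$ cancels in the ratio
\begin{equation}
\frac{v}{\operatorname{Im}\beta_2}=\tan\Theta,\qquad\Theta=p\arctan\frac{\bar\delta}{p}.
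\end{equation}
However large the charge, $0\le\Theta<0.8\pi<\pi-0.601$. Equation \eqref{ratio} can therefore be satisfied only if $\Theta<0.601$, that is,
\begin{equation}\label{dbar}
\bar\delta<p\tan\frac{0.601}{p}\le\tan0.601<0.69 .
\end{equation}
For a face-on disk, averaging Eq.\ \eqref{num} then gives
\begin{equation}\label{bound2}
\frac{\mathcal{Q}}{M}\lesssim0.12\left(\frac{\bar b}{6.5M}\right)^{3/2}.
\end{equation}
If the disk is inclined by $17^\circ$, every ray sweeps an angle of at least $73^\circ$ around the black hole. Using this as the upper limit in Eq.\ \eqref{dmin} lowers the integral from $0.589$ to $0.309$. Even in this worst case, the coefficient in Eq.\ \eqref{bound2} rises only to $0.16$.

The effect of rotation can be determined to first order in $\delta$. The EHT analysis indicates that the spin of M87* points away from us \cite{L5}, so that $a<0$ in our convention. For $b\ge5M$, Eq.\ \eqref{gmax} then gives $-42^\circ<\gamma\le0$, and $\arg\beta_2-\gamma$ lies between $-163^\circ$ and $-87^\circ$. For uniform emitted polarization, Eq.\ \eqref{dS3} yields
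\begin{equation}
|v|\ge\bar\delta\,|\beta_2|\sin17^\circ
\end{equation}
at this order, which reproduces the limit $\bar\delta<0.69$. To leading order, rotation in the observed sense therefore does not weaken the constraint. We have not extended Eq.\ \eqref{dbar} to rotating black holes at large retardance.

\section{Discussion and conclusions}

We have shown that a charged black hole converts SAM into OAM through the birefringence of the vacuum around it. The process is governed by Eq.\ \eqref{main} at any spin and throughout the strong-field region. Its strength is set by $(\kappa/M)(\mathcal{Q}/M)^2$, with $\kappa/M\sim10^4$ for M87*, whereas geometric effects of the charge are set by $(\mathcal{Q}/M)^2$ alone. This accounts for the gain over earlier optical constraints.

Our two results have different standing. Equation \eqref{bound1} improves on Ref.\ \cite{FTL} by an order of magnitude under the same observational test, and it is free of the weak-field and slow-rotation approximations. Besides our assumptions on the ring, however, it inherits two premises of that test: that the light is circularly polarized, and that the quoted $\langle m\rangle$ is the OAM of the full vector field. Neither is established. The net circular polarization of M87* is below 1\%, and $\langle m\rangle$ was reconstructed from total-intensity data, which birefringence does not alter. Equation \eqref{bound1} should therefore be read as a like-for-like comparison, conditional on those premises.

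Equation \eqref{bound2} rests on measured Stokes parameters, and we regard it as the more physical of the two. It is about three times tighter than the value $0.39$ of Refs.\ \cite{FTL,Xamidov}, and seven times tighter than the Reissner-Nordstr\"om shadow constraint of Ref.\ \cite{Kocherlakota}. It has been derived at all retardances only for $a=0$ and the profiles \eqref{U}. A much narrower ring would allow further solutions near $\delta=\pi,2\pi,\ldots$ It also neglects intrinsic circular polarization and Faraday effects in the plasma. The latter are significant in M87* and could shift $\arg\beta_2$ \cite{L8}. For these reasons, we attach no confidence level to either constraint.

A magnetic charge $\mathcal{P}$ is included by replacing $\mathcal{Q}$ with $\mathcal{Q}+i\mathcal{P}$ in Eq.\ \eqref{field}. The retardance becomes proportional to $\mathcal{Q}^2+\mathcal{P}^2$, and the axis turns by a constant angle. Equation \eqref{bound1} then limits $\sqrt{\mathcal{Q}^2+\mathcal{P}^2}$. For a purely magnetic charge the fast and slow axes are exchanged, and Eq.\ \eqref{bound2} holds unchanged. The method says nothing about charges that do not source the Maxwell field.

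Since $\kappa/M\propto\omega/M$, the same limit on the retardance would give a bound about forty times smaller for Sgr A*. Polarimetry at several frequencies would also be valuable. The vacuum retardance grows in proportion to $\omega$, whereas plasma Faraday effects fall with frequency, so such data could separate the two and remove the ambiguity at large $\delta$ without a model of the ring.

\end{document}
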